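\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\lift}{lift}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\bal}{bal}

\begin{document}
\sloppy

\title{Recognizing perturbed frame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for each finite field $\F$ and each integer $t$, one can decide in polynomial time whether a matrix over $\F$ is row-equivalent to the sum of a frame matrix and a matrix of rank at most $t$, and find the two summands when they exist. The gains of the frame matrix may be confined to any prescribed subgroup of $\F^\times$. In particular, low-rank perturbations of graphic and of cographic matroids can be recognized in polynomial time.
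\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a subgroup of the multiplicative group of a field $\F$. A vector over $\F$ is {\em edge-like} if it has at most one non-zero entry, or if it has exactly two, $a$ and $b$, and $-a/b\in\Gamma$. A {\em $\Gamma$-frame matrix} is a matrix whose columns are edge-like. When $\Gamma=\{1\}$ these matrices represent the graphic matroids, and when $\Gamma=\F^\times$ they are all of the matrices with at most two non-zero entries per column. Adding a matrix of low rank and then applying row operations can hide this structure. We show that it can be recovered.

\begin{theorem}\label{intro}
Let $\F$ be a finite field, let $\Gamma$ be a subgroup of $\F^\times$, and let $t\ge 0$ be an integer. There is a polynomial-time algorithm that, given a matrix $A$ over $\F$, either finds a $\Gamma$-frame matrix $H$ and a matrix $P$ of rank at most $t$ such that $H+P$ has the same row-space as $A$, or correctly reports that there are no such matrices.
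\end{theorem}

No connectivity is assumed, and the algorithm is deterministic. Our main result, Theorem~\ref{main}, is more precise: it allows separate bounds on the number of lifts and on the number of projections that make up the perturbation. Taking orthogonal complements gives the same results for the duals of frame matroids.

\section{Motivation}

\subsection*{Matroid structure theory}
Geelen, Gerards, and Whittle~\cite{GGWhigh} announced a description of the highly connected members of proper minor-closed classes of matroids over a finite field. Up to a perturbation of bounded rank, each is a frame matroid, is the dual of a frame matroid, or is represented over a subfield. (See Grace and van Zwam~\cite{GvZ} for a correction to the connectivity hypothesis.)

This has prompted work on algorithms for perturbed graphic matroids. Geelen and Kapadia~\cite{GK} compute girth and cogirth, Fomin, Golovach, Lokshtanov, Saurabh, and Zehavi~\cite{Fomin} treat a common generalization of Steiner trees and multiway cuts, and Cong and Tian~\cite{CT} treat cogirth interdiction. In each of these papers the graph and the perturbation are part of the input. Theorem~\ref{intro} removes that assumption, at the cost of a preliminary computation that is polynomial for each fixed $t$.

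\subsection*{Earlier recognition algorithms}
Tutte~\cite{Tutte} showed how to recognize binary graphic matroids, and Bixby and Cunningham~\cite{BC} gave a version for matrices. Musitelli~\cite{Musitelli} gave an algorithm for binet matrices, which are the unperturbed case with $\F=\mathbb Q$ and $\Gamma=\{1,-1\}$. The closest result to ours is due to Guenin and Heo~\cite{GH}, who recognize even-cycle and even-cut matroids. Up to duality, these are the binary matroids obtained from a graphic matroid by a single lift or by a single projection. We know of no published algorithm for two lifts, for two projections, or for one of each, even for graphic matroids over $\mathrm{GF}(2)$.

The well-quasi-ordering and minor-testing theorems announced in~\cite{GGWRota} would give a non-constructive decision procedure; we do not use them. The input needs to be a matrix, since Chen and Whittle~\cite{CW} proved that frame matroids and lifted-graphic matroids cannot be recognized with polynomially many rank evaluations.

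\subsection*{Extending a framework}
Our method resembles that of the recent paper of Geelen, Gerards, and Whittle~\cite{GGW} on circuits that meet an independent set in three elements. They build a frame structure one element at a time. Each new vector has an {\em attachment set} among the current vertices, and their key step is that this set cannot be highly connected in the underlying graph~\cite[Section~10]{GGW}. What remains lies behind small separations and is put into patches.

We also proceed one element at a time. After adding an element we know a frame matrix $G$ that is nearly good enough, and we look for a better one, $H$. In Section~\ref{attach} we prove that, if $G$ is well connected, then every path of $H$ has a bounded attachment set in $G$. In~\cite{GGW} the corresponding step rests on a Sylvester--Gallai theorem of Motzkin. Here we must tolerate a perturbation but can afford larger sets, and a dimension count takes its place. The bound leaves polynomially many choices for a set of roots of $H$. In Sections~\ref{grow} and~\ref{unbreakable} we grow $H$ from its roots, using the fact that no circuit meets three of them, an idea taken from~\cite{GGW}.

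The outer layers of the algorithm are standard. They are iterative compression, due to Reed, Smith, and Vetta~\cite{RSV}, and the reduction to unbreakable graphs by finite-state replacement~\cite{FL,KT,Chitnis,LRSZ}.

\subsection*{Limitations}
The degree of our polynomial depends on $\F$ and $t$, and it is very large; we do not prove fixed-parameter tractability. We also do not treat infinite fields, or perturbations of matrices over a subfield.

\section{Frame matrices}

Fix a finite field $\F$ and a subgroup $\Gamma$ of $\F^\times$; from now on ``frame matrix'' means $\Gamma$-frame matrix. Our matroid terminology is that of Oxley~\cite{Oxley}. We treat a matrix $H$ with columns $E$ and rows $V$ as a linear map $\F^E\to\F^V$, and $M(H)$ is its column matroid. Elements of $V$ are identified with unit vectors, and $\F^Z$ with the space of vectors supported on $Z$. The {\em weight} of a vector is the size of its support, and the support of a subspace is the union of the supports of its vectors.

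\subsection*{Drawings}
Let $\alpha$ be a matrix with columns $E$. A {\em drawing} of $\alpha$ is any frame matrix $H$ with columns $E$. Define
$$\lift(H)=\dim\alpha(\ker H)\quad\text{and}\quad\proj(H)=\dim H(\ker\alpha).$$
If $R$ and $S$ are the row-spaces of $\alpha$ and $H$, then these are the codimensions of $R\cap S$ in $R$ and in $S$ respectively. We call $H$ an {\em $(l,p)$-drawing} if $\lift(H)\le l$ and $\proj(H)\le p$. Neither quantity increases when we delete the same columns from $\alpha$ and from $H$.

The sum $d(\alpha,H)=\lift(H)+\proj(H)$ is the distance between $R$ and $S$ in the lattice of subspaces, so it satisfies the triangle inequality. For a partition $(A,B)$ of $E$ let
$$\lambda_\alpha(A)=\dim\bigl(\alpha(\F^A)\cap\alpha(\F^B)\bigr).$$
Replacing the row-space by one of its hyperplanes changes this number by at most one. Hence
\begin{equation}\label{lipschitz}
|\lambda_\alpha(A)-\lambda_H(A)|\le d(\alpha,H).
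\end{equation}

\begin{lemma}\label{translate}
If $H+P$ has the same row-space as $\alpha$ and $P$ has rank at most $t$, then the frame matrix $H$ is a $(t,t)$-drawing of $\alpha$. Conversely, given a $(t,t)$-drawing $H$, we can find such a matrix $P$ in polynomial time, after appending zero rows to $H$.
\end{lemma}

\begin{proof}
The row combinations that annihilate $P$ give a subspace of $R\cap S$ with codimension at most $t$ in both $R$ and $S$. For the converse, extend a basis of $R\cap S$ to bases of $R$ and of $S$, and pad the smaller with zero vectors. This gives matrices $A_0$ and $H_0$ that differ in at most $t$ rows. After appending zero rows we have $H=TH_0$, where $T$ has full column rank. Take $P=T(A_0-H_0)$.
\end{proof}

A drawing is {\em reduced} if $H(\ker\alpha)$ contains no non-zero edge-like vector.

\begin{lemma}\label{reduce}
Given a drawing $H$ and a non-zero edge-like vector $g\in H(\ker\alpha)$, we can construct a drawing $H'$ with $\lift(H')=\lift(H)$ and $\proj(H')=\proj(H)-1$.
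\end{lemma}

\begin{proof}
If $g$ is a multiple of $z$, delete the row $z$. If $g$ is a multiple of $z-\gamma z'$, replace $z$ by $\gamma z'$ in every column. The columns remain edge-like, and the kernel grows by one vector of $\ker\alpha$.
\end{proof}

\subsection*{Graphs}
We view a frame matrix $H$ as a graph. The vertices are the rows, and the ends of an edge are the rows in which that column is non-zero. An edge with two ends is a {\em link}, and an edge with one end is a {\em joint}. Zero columns have no ends. Paths and cycles consist of links. Multiplying a row by an element of $\Gamma$ gives another frame matrix.

A connected subgraph $K$ is {\em balanced} if its edges are links and its vertices can be scaled by elements of $\Gamma$ so that each edge is a multiple of the difference of its ends. In that case $K$ spans a hyperplane of $\F^{V(K)}$ containing no vertex. Otherwise $K$ spans $\F^{V(K)}$. Each circuit of $M(H)$ is one of the following; see Zaslavsky~\cite{Zaslavsky}:
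\begin{itemize}
\item a zero column or a balanced cycle;
\item three internally disjoint paths with the same two ends; or
\item two subgraphs, each a joint or an unbalanced cycle, connected by a path that may be trivial.
\end{itemize}
A {\em circuit vector} is a kernel vector whose support is a circuit.

For $Z\subseteq V(H)$ we write $H/Z$ for the matrix obtained by deleting the rows $Z$. Thus $\ker(H/Z)=\{x: Hx\in\F^Z\}$. In contrast, $H-Z$ is obtained by also deleting every edge with an end in $Z$. Each edge incident with $Z$ is a joint or a zero column of $H/Z$. So the list of circuits gives the following fact, which in the language of~\cite{GGW} says that the vertices are coupled.

\begin{lemma}\label{coupled}
If $x$ is a circuit vector of $H/Z$, then $Hx$ is edge-like. If $Hx\ne0$, then its support consists of the vertices of $Z$ that are incident with an edge in the support of $x$.
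\end{lemma}

We use one algorithm from the literature. Given a matrix, one can decide in polynomial time whether its matroid is graphic and, if so, find a $\{1\}$-frame matrix with the same row-space and no joints. This follows from~\cite{Tutte,BC} and the unique representability of graphic matroids~\cite{Oxley}.

\section{Connectivity in frame matrices}

Let $G$ be a frame matrix and let $(A,B)$ be a partition of its edges. A vertex is {\em shared} if it is incident with both $A$ and $B$, and the {\em order} of the partition is the number of shared vertices. Clearly $\lambda_G(A)$ is at most the order. This section gives two partial converses.

The {\em parts} of the partition are the components of $G[A]$ and of $G[B]$, ignoring zero columns. The {\em degree} of a part is the number of shared vertices in it, and two parts are {\em adjacent} if they meet. Each shared vertex is in exactly two parts. Let $\bal(K)$ be $1$ if $K$ is balanced and $0$ otherwise. Computing ranks gives
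\begin{equation}\label{parts}
\lambda_G(A)\ \ge\ \sum_{K}\Bigl(\tfrac12\deg K-\bal(K)\Bigr),
\end{equation}
where the sum is over all parts, with equality when no component of $G$ is balanced.

For $Y\subseteq V(G)$, a {\em $Y$-fragment} is either a single edge with no end outside $Y$, or a component of $G-Y$ together with all edges incident with it. That component is the {\em interior} of the fragment. A balanced $Y$-fragment with $|Y|\le1$ is skew to the rest of $G$. We call $G$ {\em normal} if it has no such fragment.

Any frame matrix can be made normal in polynomial time without changing its kernel. Indeed, let $K$ be such a fragment and let $v$ be a vertex of $K$ such that no other vertex of $K$ is incident with an edge outside $K$. Set the $v$-entries of the edges of $K$ to zero. Since $K$ does not span $v$, the kernel is unchanged. The number of non-zero entries has decreased, and no vertex has become shared.

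\subsection*{Displaying a separation}
The next result plays the role of~\cite[Lemma~12.4]{GGW}.

\begin{lemma}\label{display}
Given a frame matrix $H$ and a partition $(A,B)$ of its edges, we can find in polynomial time a frame matrix with the same kernel in which $(A,B)$ has order at most $6\lambda_H(A)$.
\end{lemma}

\begin{proof}
Make $H$ normal, so that each balanced part has degree at least two. Suppose that two balanced parts $K$ and $K'$ of degree two meet in a vertex $v$. Let $u$ and $w$ be their other shared vertices.

If $u=w$, then $K\cup K'$ is a component of $H$, so it is not balanced. Its rank is then the sum of the ranks of $K$ and $K'$. We may therefore give $K'$ its own copies of $u$ and $v$.

If $u\ne w$, then $K\cup K'$ is balanced and meets the rest of $H$ only in $u$ and $w$. Scale the vertices so that its edges are multiples of differences. In these columns, exchange $u$ with $w$ and then change signs. A combination of these columns that is supported on $\{u,w\}$ is a multiple of $u-w$, and this operation fixes it. So the kernel is unchanged, and $u$ and $w$ are no longer shared.

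In both cases the order has decreased. We make $H$ normal again and repeat. At the end, each shared vertex lies in a part that is not a balanced part of degree two. Each such part contributes at least one sixth of its degree to the sum in~\eqref{parts}, and the other parts contribute zero.
\end{proof}

\subsection*{Unbreakability}
Let $q\ge1$. The graph $G$ is {\em $(q,k)$-unbreakable} if each partition of order at most $k$ has a side with at most $q$ edges. The matroid $M(G)$ is {\em $(q,k)$-unbreakable} if the same holds for each partition with $\lambda_G(A)\le k$. The second condition implies the first.

Suppose that $G$ is $(q,k)$-unbreakable and has more than $3q$ edges, and let $|Y|\le k$. Then one $Y$-fragment contains all but at most $q$ of the edges. For if each fragment had at most $q$ edges, then some union of fragments would have more than $q$ and at most $2q$ edges.

An edge is {\em loose} if it is a zero column, or if it lies in a balanced $Y$-fragment with $|Y|\le1$ and with at most $q$ edges. The same grouping argument shows that there are at most $3q$ loose edges when $M(G)$ is $(q,0)$-unbreakable.

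\begin{lemma}\label{converse}
If the graph $G$ is $(q,2k+2)$-unbreakable and $\lambda_G(A)\le k$, then one of $A$ and $B$ contains at most $2q$ edges that are not loose.
\end{lemma}

\begin{proof}
We may assume that $G$ has more than $3q$ edges. Let $G_0$ be the component with more than $q$ edges; we consider only the parts in $G_0$. If a balanced part has degree one and at most $q$ edges, then its edges are loose and it is skew to the rest of $G$. Moving it to the other side preserves $\lambda_G(A)$ and decreases the order. So we may assume that there is no such part.

It suffices to find a part with more than $q$ edges and with degree at most $2k+2$, since then all other edges together number at most $q$. We may therefore assume that each balanced part has degree at least two. Applying~\eqref{parts} to $G_0$ gives
$$\sum_K\max(\deg K-2,\,0)\le 2k.$$
A family of $n$ parts with connected union has at least $n-1$ shared vertices that lie in two of its members. Hence its union meets the rest of $G$ in at most $\sum\deg K-2(n-1)\le 2k+2$ vertices. If each part had at most $q$ edges, then we could grow such a family until it had more than $q$ and at most $2q$ edges, contrary to unbreakability. So some part has more than $q$ edges, and its degree is at most $2k+2$.
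\end{proof}

To control loose edges, say that $v$ is {\em near} $u$ if there is a path from $u$ to $v$, of length at most $q+1$, in which each vertex other than $v$ has at most $2q$ neighbours. Each vertex is near itself, and at most $\nu=(2q+1)^{q+1}$ vertices are near any given vertex.

\begin{lemma}\label{loose}
Let $J$ be a set of at most $q$ vertices of $G$. If $e$ is loose in $G-J$ but not in $G$, then some vertex of $J$ is near an end of $e$.
\end{lemma}

\begin{proof}
Consider the fragment that makes $e$ loose in $G-J$. Its interior is connected, contains an end of $e$, and consists of vertices with at most $2q$ neighbours in $G$. Some interior vertex has a neighbour in $J$, since otherwise the same fragment makes $e$ loose in $G$.
\end{proof}

\begin{lemma}\label{side}
Let $G$ be normal, let $s=2k+2$, and let $(A,B)$ be a partition of order at most $2s$. If the graph $G[A]$ is $(q,s)$-unbreakable, then $M(G[A])$ is $(5q+2s\nu q,\,k)$-unbreakable.
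\end{lemma}

\begin{proof}
By Lemma~\ref{converse}, it suffices to show that $G[A]$ has at most $3q+2s\nu q$ loose edges. By unbreakability it has at most $3q$ zero columns. Any other loose edge $e$ lies in a small balanced fragment of $G[A]$. Since $G$ is normal, the interior of this fragment contains a shared vertex $z$. So, in $G[A]$, the edge $e$ has an end that is near $z$ and is incident with at most $q$ edges.
\end{proof}

\section{Attachment sets}\label{attach}

Let $G$ and $H$ be frame matrices on $E$. The {\em attachment set} of $x\in\F^E$ in $G$ is the support of $Gx$. We will show that a path of $H$ has a small attachment set in $G$. Roughly, if the attachment set were large, then deleting a few of its vertices would separate two long stretches of the path in $H$. No such deletion can separate them in $G$.

Let $y_0,e_1,y_1,\ldots,e_n,y_n$ be a path or a cycle of $H$. For a vector $x$ supported on its edges, let $x_j$ be the restriction of $x$ to $\{e_1,\ldots,e_j\}$. We call $x$ a {\em path vector} if there are non-zero scalars $a_0,\ldots,a_n$ such that $Hx_j=a_0y_0-a_jy_j$ for each $j$.

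\begin{lemma}\label{paths}
For all integers $D\ge1$ and $q\ge D+2$ there is an integer $m\ge2$ such that, if $d(G,H)\le D$ and $M(G)$ is $(q,3D+4)$-unbreakable, then the attachment set in $G$ of each path vector of $H$ has at most $m$ vertices.
\end{lemma}

\begin{proof}
Let $r=5q+1$ and $b=4r\nu$, and let
$$m=(D+1)(2b+2)+b+2+2r.$$
Suppose that $x$ is a path vector, with notation as above, such that $Gx$ has weight greater than $m$. Let $\sigma_j=Gx_j$. Thus $\sigma_0=0$, and consecutive terms differ in at most two coordinates. Define
$$N=\{Gx' : Hx'\in\spn{y_0}\}.$$
Since $\dim G(\ker H)\le D$, we have $\dim N\le D+1$.

\begin{claim}\label{far}
There is an index $i\le n-r$ such that $\sigma_i$ differs from each vector of $N$ in more than $b$ coordinates.
\end{claim}

\begin{proof}[Proof of claim.]
Suppose that each of $\sigma_0,\ldots,\sigma_j$ is within Hamming distance $b$ of $N$. Choose nearest vectors $\eta_0=0,\eta_1,\ldots,\eta_j$ in $N$. Consecutive vectors differ in at most $2b+2$ coordinates. So $\eta_j$ lies in the span of the vectors of $N$ that have weight at most $2b+2$. This span has a basis consisting of at most $D+1$ such vectors. Hence $\sigma_j$ has weight at most $(D+1)(2b+2)+b$.

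It follows that there is a first index $i$ with $\sigma_i$ at distance greater than $b$ from $N$, and that $\sigma_i$ has weight at most $m-2r$. Since $\sigma_n$ has weight greater than $m$, we have $i\le n-r$.
\end{proof}

Let $P=\{e_1,\ldots,e_r\}$ and $P'=\{e_{i+1},\ldots,e_{i+r}\}$. Let $X$ be the set of vertices of $G$ that are near an end, in $G$, of an edge in $P\cup P'$. Then $|X|\le b$. By~\ref{far}, no vector of $N$ agrees with $\sigma_i$ outside $X$. So there is a vector $c\in\F^{V(G)}$, vanishing on $X$ and orthogonal to $N$, with $c\cdot\sigma_i=1$. These conditions amount to at most $D+2$ linear equations on the coordinates outside $X$. We may therefore choose $c$ so that its support $J$ has at most $D+2$ vertices. Note that $P\cup P'\subseteq E(G-J)$.

Consider the row vector $f=c^TG$. It annihilates each $x'$ with $Hx'\in\spn{y_0}$. Hence $f=\phi^TH$ for some $\phi\in\F^{V(H)}$ with $\phi(y_0)=0$. Since $1=fx_i=-a_i\phi(y_i)$, we have $\phi(y_i)\ne0$.

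The vector $f$ is zero on $E(G-J)$. So, for each edge in that set, $\phi$ is zero on all of its ends in $H$ or on none of them. Let $B$ be the set of edges of $G-J$ having an end in $H$ on which $\phi$ is non-zero, and let $A$ consist of the other edges of $G-J$. Then $P\subseteq A$ and $P'\subseteq B$, and no vertex of $H$ is incident with both $A$ and $B$. Applying~\eqref{lipschitz} to the restrictions of $G$ and $H$ to $A\cup B$ gives $\lambda_{G-J}(A)\le D$.

The graph $G-J$ is $(q,2D+2)$-unbreakable. Indeed, a partition of its edges extends to a partition of $E$ whose new shared vertices all lie in $J$: put each edge between $J$ and $G-J$ on a side that contains its end in $G-J$, if there is one. On the other hand, $G$ has at most $3q$ loose edges and $J\cap X=\emptyset$. By Lemma~\ref{loose}, each of $P$ and $P'$ contains more than $2q$ edges that are not loose in $G-J$. This contradicts Lemma~\ref{converse}.
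\end{proof}

\begin{lemma}\label{support}
Under the hypotheses of Lemma~\ref{paths}, for each $Z\subseteq V(H)$ the subspace $G(\ker(H/Z))$ has support of size at most $3m(D+|Z|)$.
\end{lemma}

\begin{proof}
This subspace has dimension at most $D+|Z|$, and it is spanned by the images of circuit vectors of $H/Z$. By the list of circuits, each circuit vector is a sum of at most three vectors, each of which is a path vector of $H$ or is supported on one edge.
\end{proof}

\section{Growing a framework from its roots}\label{grow}

Let $C$ be a subspace of $\F^E$, let $Z$ be a finite set, and let $\beta:C\to\F^Z$ be linear. A frame matrix $H$ {\em realizes} $(C,\beta)$ if $Z\subseteq V(H)$, $\ker(H/Z)=C$, and $Hx=\beta(x)$ for all $x\in C$. In this section we construct realizations.

It helps to think geometrically. Let $W$ be the quotient of $\F^E\oplus\F^Z$ by $\{(x,-\beta(x)):x\in C\}$, and regard the elements of $E$ and of $Z$ as vectors in $W$. The set $Z$ is independent. For an independent set $X$ in $W$, a {\em framework} for $(E,X)$ is an independent set $V\supseteq X$, in some vector space containing $W$, such that each element of $E$ is an edge-like combination of $V$. Realizations of $(C,\beta)$ are the same thing as frameworks for $(E,Z)$.

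We call the elements of $X$ {\em roots}, and we write $M/X$ for the matroid of $E$ modulo $\spn X$. The components of $M/X$ are the {\em bridges}. The {\em guts} of a set $S\subseteq E$ is $\spn S\cap\spn X$, which we coordinatize by $X$.

The guts can be read from any framework. Suppose that $S$ is connected in $M/X$ and is not spanned by $X$. Then deleting the roots from the graph of $S$ leaves a connected graph. Choose a spanning tree of this graph, and scale its vertices so that the edges of the tree are multiples of differences. Let $w$ be one of these vertices. Modulo the span of the tree, each other edge of $S$ is either zero or a non-zero multiple of $w-u$ for some $u\in\spn X$. We call $u$ the {\em value} of the edge. A link to a root has as its value a non-zero multiple of that root. A joint, or a link that closes an unbalanced cycle in the tree, has value zero. The guts of $S$ is spanned by the differences of the values.

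The configurations in the next proof are related to the one in~\cite[Lemma~11.2]{GGW}.

\begin{lemma}\label{forced}
Given a bridge whose guts has dimension at least two, we can in polynomial time either report correctly that $(E,X)$ has no framework, or find a vector $c\in W\setminus\spn X$ such that each framework for $(E,X)$ contains $\gamma c$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
By repeatedly deleting an element and passing to a component, we find a minimal set $S$ that is connected in $M/X$ and whose guts has dimension at least two. Suppose that there is a framework. Then $S$ has three affinely independent values. Call a joint, or a link to a root, a {\em leg}. By minimality, one of the following holds.
\begin{itemize}
\item[(i)] $S$ consists of three legs with affinely independent values, and a minimal tree connecting them.
\item[(ii)] $S$ consists of a path between two roots, an unbalanced cycle with no root that meets this path in at most one vertex, and a minimal path connecting the cycle to an inner vertex of the first path.
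\item[(iii)] $S$ consists of an unbalanced cycle with no root, and two disjoint paths connecting it to distinct roots.
\end{itemize}
To see this, suppose that no three legs have affinely independent values. Then there are legs at two distinct roots, and there is an unbalanced cycle with no root. Take a path through those two legs. According as it meets the cycle in at most one vertex or in at least two, we find (ii) or (iii) within $S$.

In (i) and (ii) the set $S$ has three series classes in $M/X$, namely the three arms at its central vertex. These have affinely independent values $u_1,u_2,u_3$, where the arm containing the cycle in (ii) has value zero. Removing one arm leaves a circuit whose guts is spanned by the difference of the other two values. In (iii) the series classes are the two paths and the two arcs of the cycle. Removing an arc leaves a circuit whose guts involves both roots, and removing a path leaves a circuit whose guts involves only the other root.

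The algorithm looks for a root $z$ and a series class $P$ such that $z$ is in the support of the guts of $S$, but not in that of $S\setminus P$. By the description above there is such a pair, since some root is incident with exactly one leg. Moreover, for every such pair, $P$ is a path from $z$ to a vertex outside $X$, and no edge of $S\setminus P$ is incident with $z$.

Take a circuit vector $x$ of $M/X$ whose support contains $P$ and is contained in $S$. Scale it so that the coefficient of $z$ in $\sum_e x(e)e$ is $1$. The terms on $P$ cancel at the inner vertices of $P$, so
$$c=z-\sum_{e\in P}x(e)e$$
is a multiple, by an element of $\Gamma$, of the other end of $P$. If any of these steps fails, or if $c\in\spn X$, then there is no framework.
\end{proof}

\begin{lemma}\label{realize}
For each $q\ge1$ there is a polynomial-time algorithm that, given $(C,\beta)$, either finds a realization or correctly reports that there is no realization $H$ such that
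\begin{itemize}
\item[(a)] $M(H)$ is $(q,1)$-unbreakable, and
\item[(b)] more than $q$ edges of $H$ have no end outside $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $H$ is such a realization. Start with $X=Z$. While some bridge has guts of dimension at least two, apply Lemma~\ref{forced} and add $c$ to $X$. After scaling a row of $H$ by an element of $\Gamma$, the set $X$ still consists of vertices of $H$. This stops after at most $|E|$ steps.

Distinct bridges are skew modulo $\spn X$. It therefore suffices to find a framework for each bridge separately, using disjoint sets of new vertices. A bridge that is spanned by $X$ is a single element, and we just check that it is edge-like. Consider any other bridge $B$.

Suppose that the guts of $B$ is spanned by a vector $g$ of weight at least two. Each value of $B$ has weight at most one, so there are exactly two values, and they are non-zero multiples of distinct roots $z$ and $z'$. Thus $B$ is balanced in $H$. So $g$ is a multiple of $z-\gamma z'$ with $\gamma\in\Gamma$, and $B\cup\{g\}$ is graphic. We find a graph for $B\cup\{g\}$ and identify the ends of $g$ with $z$ and $\gamma z'$. This gives a framework for $(B,X)$.

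Otherwise the guts of $B$ is zero or is spanned by a root $z$. Then $\lambda_H(B)\le1$. The edges in (b) are not in $B$, so $|B|\le q$ by (a). If the guts is $\spn z$, then all values of $B$ are multiples of $z$, and $H$ contains a framework for $(B,\{z\})$. If the guts is zero, then $H$ contains a framework for $(B,\emptyset)$. In either case we find such a framework by exhaustive search, and we add the remaining roots to it.

If any step fails, then $H$ does not exist.
\end{proof}

\section{The unbreakable case}\label{unbreakable}

For the rest of the paper fix integers $l,p\ge0$, and let
$$t=l+p,\qquad D=2t+2,\qquad k=5D+4,\qquad s=2k+2.$$
In this section we are given a drawing $G$ of $\alpha$, with $d(\alpha,G)\le t+2$, whose matroid is unbreakable. There may be exponentially many $(l,p)$-drawings, but we will list the reduced ones up to a suitable equivalence. We need the following routine fact about ear decompositions.

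\begin{lemma}\label{ears}
Given a matrix with a connected matroid $M$, and an element $e$, we can find in polynomial time a basis of the kernel consisting of circuit vectors whose supports contain $e$.
\end{lemma}

\begin{proof}
We can find a circuit through two given elements of a connected matroid by deleting other elements for as long as the two remain in one component. We may assume that $M$ has a circuit. Start with a circuit $S$ containing $e$. While $S\ne E(M)$, take a circuit $S'$ containing $e$ and an element outside $S$, and take a circuit $Q$ of $M/S$ contained in $S'\setminus S$. Since $Q$ is independent in $M$, the set $S\cup Q$ is connected, and its nullity is one greater than that of $S$. Record a circuit in $S\cup Q$ that contains $e$ and meets $Q$, and replace $S$ by $S\cup Q$. The first circuit and the recorded circuits give the required basis.
\end{proof}

A {\em labelled drawing} is a drawing $H$ in which the vertices of some set $Z_1$ are named $1,\ldots,|Z_1|$. Its {\em trace} is the subspace $\{(x,Hx):Hx\in\F^{Z_1}\}$.

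\begin{lemma}\label{list}
For all integers $q$ and $h$ there is a polynomial-time algorithm for the following task. The input is a matrix $\alpha$ and a drawing $G$ such that $d(\alpha,G)\le t+2$ and $M(G)$ is $(q,k)$-unbreakable. The output is a list of labelled drawings of $\alpha$ whose traces include the trace of every reduced $(l,p)$-drawing with at most $h$ labelled vertices.
\end{lemma}

\begin{proof}
We may assume that $q\ge D+2$ and, by exhaustive search, that $|E|>3q$. Let $m$ be as in Lemma~\ref{paths}. Append at most $t+2$ rows to $G$ to get a matrix $\omega$ whose row-space contains that of $\alpha$. Thus $\ker\omega\subseteq\ker\alpha\cap\ker G$.

Let $H$ be a reduced $(l,p)$-drawing with a set $Z_1$ of at most $h$ labelled vertices. We describe polynomially many guesses, one of which produces a drawing with the same trace as $H$. Note that $d(G,H)\le D$. By~\eqref{lipschitz}, $M(H)$ is $(q,4D+4)$-unbreakable.

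Let $N=H(\ker\omega)$. Since $N\subseteq H(\ker G)$, its dimension is at most $D$. By Lemma~\ref{support}, with the roles of $G$ and $H$ exchanged, its support has at most $3mD$ vertices. Since $H$ is reduced, $N$ contains no non-zero edge-like vector. Let $Z_0$ be the union of the supports of the vectors in $N$ that have weight at most four. These vectors span a space of dimension at most $D$, so $|Z_0|\le4D$.

Choose any $q+1$ edges. Let $Z$ consist of their ends in $H$, the set $Z_1$, and the support of $N$. The size of $Z$ is bounded. Let $C=\ker(H/Z)$, let $\beta$ be the restriction of $H$ to $C$, and let
$$\rho=\{(\omega x,\beta(x)):x\in C\}.$$

\begin{claim}\label{guess}
There are polynomially many possibilities for $\rho$, and $\rho$ determines $C$.
\end{claim}

\begin{proof}[Proof of claim.]
By Lemma~\ref{support}, the space $G(C)$ is supported on a bounded set of vertices of $G$. Once we have chosen that set and $|Z|$, the space $\rho$ is a subspace of a known space of bounded dimension. We name the vertices of $Z$ by integers, starting with $Z_1$. Since $N\subseteq\F^Z$, we have $\ker\omega\subseteq C$. So $C=\omega^{-1}(\omega(C))$, and $\omega(C)$ is the projection of $\rho$ onto its first factor.
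\end{proof}

We guess $\rho$, and so we know $M(H/Z)$. For $x\in C$, the pair $(\omega x,g)$ is in $\rho$ if and only if $g-\beta(x)\in N$. Call a circuit vector $x$ of $H/Z$ {\em clear} if exactly one such vector $g$ is edge-like. We can test whether $x$ is clear. If it is, then that vector $g$ is $\beta(x)$, by Lemma~\ref{coupled}.

\begin{claim}\label{clear}
A circuit vector $x$ of $H/Z$ is clear if $\beta(x)=0$, or if its support contains an edge incident with a vertex $z\in Z\setminus Z_0$.
\end{claim}

\begin{proof}[Proof of claim.]
Let $g$ be edge-like with $g-\beta(x)\in N$. If $\beta(x)=0$, then $g$ is an edge-like vector of $N$, so $g=0$. Otherwise, by Lemma~\ref{coupled}, the $z$-entry $a$ of $\beta(x)$ is non-zero. The vector $g-\beta(x)$ has weight at most four, so it is supported on $Z_0$. Hence the $z$-entry of $g$ is also $a$. Each of $g$ and $\beta(x)$ now has the form $az$ or $az-a\gamma z'$ with $\gamma\in\Gamma$. Their difference is therefore edge-like, and so it is zero.
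\end{proof}

Call a component of $M(H/Z)$ {\em bad} if it has an edge incident with $Z$ but has no edge incident with $Z\setminus Z_0$.

\begin{claim}\label{bad}
The bad components have at most $q$ edges in total.
\end{claim}

\begin{proof}[Proof of claim.]
Since $|Z_0|\le4D$, some $Z_0$-fragment $F$ of $H$ contains all but at most $q$ of the edges. It contains one of the $q+1$ chosen edges, so its interior meets $Z$. We show that each bad component $B$ is disjoint from $F$. This is clear if $B$ is a single edge with no end outside $Z$. Otherwise the ends of its edges outside $Z$ lie in one component $K$ of $H-Z$. The edges between $K$ and $Z$ are joints of $H/Z$, and any two joints in a connected graph lie in a common circuit. So all of these edges belong to $B$. Thus $K$ has no neighbour in $Z\setminus Z_0$, and it is a component of $H-Z_0$. It does not meet $Z$, so it is not the interior of $F$.
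\end{proof}

For each edge $e$, apply Lemma~\ref{ears} to $e$ and its component in $M(H/Z)$. Let $C'$ be the span of the clear circuit vectors that are found. We know $\beta$ on $C'$. By~\ref{clear}, the space $C'$ contains each vector of $C$ that is supported on a component that is not bad. By~\ref{bad}, the codimension of $C'$ in $C$ is at most $q$. So there are boundedly many extensions of $\beta$ from $C'$ to $C$, and we guess the correct one.

Now $H$ realizes $(C,\beta)$ and satisfies conditions (a) and (b) of Lemma~\ref{realize}. So that lemma finds a realization $H'$. Since $Z_1\subseteq Z$, the drawings $H$ and $H'$ have the same trace. We output the drawing produced by each guess for which no step fails.
\end{proof}

\section{Patches}

We now show that only a bounded amount of information passes across a small separation. A {\em patch} is a matrix $\alpha_A$, with columns $A$, together with a subspace $U$ of its column space and an ordered basis of $U$. We use the basis to identify $U$ with $\F^j$. Two patches with the same $j$ can be glued, by taking the direct sum of their column spaces and identifying the two copies of $U$. Conversely, each partition $(A,B)$ of the columns of a matrix $\alpha$ expresses $\alpha$ in this way, with $U=\alpha(\F^A)\cap\alpha(\F^B)$.

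Let $H_A$ be a drawing of $\alpha_A$ with a set $Z$ of labelled vertices. Its {\em type} consists of the numbers $|Z|$, $\lift(H_A)$, and $\proj(H_A)$, together with the subspaces
\begin{align*}
P_A&=H_A(\F^A)\cap\F^Z,\\
T_A&=\{(\alpha_Ax,H_Ax):x\in\F^A\}\cap(U\oplus\F^Z).
\end{align*}
The type is determined by the trace. If two patches have drawings with the same number of labels, then we glue the drawings by identifying the vertices with equal labels.

\begin{lemma}\label{glue}
If $H$ is obtained by gluing $H_A$ and $H_B$, then
\begin{align*}
\lift(H)&=\lift(H_A)+\lift(H_B)+\dim(P_A\cap P_B)-\dim(T_A\cap T_B),\\
\proj(H)&=\proj(H_A)+\proj(H_B)+\dim U-\dim(T_A\cap T_B).
\end{align*}
In particular, these numbers depend only on the two types.
\end{lemma}

\begin{proof}
Let $\alpha$ be the glued matrix and let $L=\{(\alpha x,Hx):x\in\F^{A\cup B}\}$. Define $L_A$ and $L_B$ similarly. Projecting onto the two factors shows that
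$$\dim L=\operatorname{rank}H+\lift(H)=\operatorname{rank}\alpha+\proj(H),$$
and likewise for $L_A$ and $L_B$. Moreover $L=L_A+L_B$ and $L_A\cap L_B=T_A\cap T_B$. The column spaces of $H_A$ and $H_B$ meet in $P_A\cap P_B$, and those of $\alpha_A$ and $\alpha_B$ meet in $U$. Both formulas follow.
\end{proof}

Let $h=6(2s+D)$. Call a labelled drawing of a patch {\em relevant} if it is a reduced $(l,p)$-drawing with at most $h$ labelled vertices.

\begin{lemma}\label{relevant}
Let $(A,B)$ be a partition with $\lambda_\alpha(A)\le 2s+t+2$. Given an $(l,p)$-drawing of $\alpha$, we can find in polynomial time an $(l,p)$-drawing whose restriction to $A$, with the shared vertices labelled, is relevant.
\end{lemma}

\begin{proof}
By~\eqref{lipschitz}, each $(l,p)$-drawing $H$ has $\lambda_H(A)\le 2s+D$. Apply Lemma~\ref{display} to make the order of $(A,B)$ at most $h$. If the resulting drawing is not reduced, then apply Lemma~\ref{reduce} and start again; this happens at most $p$ times. Finally, any restriction of a reduced $(l,p)$-drawing is a reduced $(l,p)$-drawing.
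\end{proof}

Consider only patches with $j\le 2s+t+2$, and only types with at most $h$ labels in which the lift and the projection are each at most $t+2$. There are finitely many such types. Given $j$, a set $\cT$ of types, and a type $\tau$, a {\em substitute} for $(j,\cT,\tau)$ is a patch with $\dim U=j$ such that
\begin{itemize}
\item it has a drawing of each type in $\cT\cup\{\tau\}$, and
\item the type of each of its relevant drawings is in $\cT$.
\end{itemize}
There are finitely many triples $(j,\cT,\tau)$. Hence there is an integer $q\ge1$, depending only on $\F$, $\Gamma$, $l$, and $p$, such that each triple that has a substitute has one with at most $q$ columns. We fix this value of $q$.

\section{The main theorem}

We start with the case in which a nearly good drawing is already known.

\begin{lemma}\label{compress}
There is a polynomial-time algorithm that, given a matrix $\alpha$ and a drawing $G$ with $d(\alpha,G)\le t+2$, either finds an $(l,p)$-drawing of $\alpha$ or correctly reports that there is none.
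\end{lemma}

\begin{proof}
If $|E|\le q$, then we use exhaustive search. Otherwise we reduce to one instance with fewer columns. First make $G$ normal.

\begin{claim}\label{findside}
In polynomial time we can find a partition $(A,B)$ of order at most $2s$ in $G$ such that $|A|>q$ and the graph $G[A]$ is $(q,s)$-unbreakable.
\end{claim}

\begin{proof}[Proof of claim.]
Start with $A=E$. By examining the $Y$-fragments of $G[A]$ for all sets $Y$ with $|Y|\le s$, we can find a partition $(A_1,A_2)$ of $A$, of order at most $s$ and with $|A_1|,|A_2|>q$, whenever there is one. At most $2s$ vertices are incident with both $A$ and $B$. Up to symmetry, at most $s$ of these are incident with $A_1$ but not with $A_2$. So $(A_1,E\setminus A_1)$ has order at most $2s$. Replace $A$ by $A_1$ and repeat.
\end{proof}

By~\eqref{lipschitz}, the number $j=\lambda_\alpha(A)$ is at most $2s+t+2$. Let $\alpha_A$ and $\alpha_B$ be the two patches. By Lemma~\ref{side}, the matroid $M(G[A])$ is $(q',k)$-unbreakable for a constant $q'$. Apply Lemma~\ref{list} to $\alpha_A$ and $G[A]$, with the constants $q'$ and $h$. Let $\cT$ be the set of types of the listed $(l,p)$-drawings that have at most $h$ labels. Then $\cT$ includes the type of each relevant drawing of $\alpha_A$, and we have a drawing of each type in $\cT$. Let $\tau$ be the type of $G[A]$, with the shared vertices labelled.

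The patch $\alpha_A$ is a substitute for $(j,\cT,\tau)$. So there is a substitute $\alpha_{A'}$ with $|A'|\le q<|A|$. We find it by exhaustive search, together with a drawing of it that has type $\tau$. Glue $\alpha_{A'}$ to $\alpha_B$ to get a matrix $\alpha'$, and glue that drawing to $G[B]$ to get a drawing $G'$. By Lemma~\ref{glue},
$$d(\alpha',G')=d(\alpha,G)\le t+2.$$
We apply the algorithm recursively to $\alpha'$ and $G'$.

Suppose that $\alpha$ has an $(l,p)$-drawing. By Lemma~\ref{relevant}, it has one whose restriction to $A$ is relevant, and so has its type in $\cT$. The patch $\alpha_{A'}$ has a drawing of the same type. By Lemma~\ref{glue}, $\alpha'$ has an $(l,p)$-drawing. So, if the recursive call reports that there is no $(l,p)$-drawing, then we may report the same.

Otherwise the call returns an $(l,p)$-drawing of $\alpha'$. By Lemma~\ref{relevant}, we can arrange that its restriction to $A'$ is relevant. The type of this restriction is in $\cT$, so we know a drawing of $\alpha_A$ with that type. By Lemma~\ref{glue}, exchanging the two gives an $(l,p)$-drawing of $\alpha$.

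The depth of the recursion is at most $|E|$, and each level takes polynomial time.
\end{proof}

The algorithm does not need to be told the value of $q$. It can start with $q=1$, and increase $q$ and repeat the current step whenever the search for a substitute fails.

We can now prove the main result. By Lemma~\ref{translate}, it implies Theorem~\ref{intro}.

\begin{theorem}\label{main}
For each finite field $\F$, each subgroup $\Gamma$ of $\F^\times$, and all integers $l,p\ge0$, there is a polynomial-time algorithm that, given a matrix $\alpha$ over $\F$, either finds an $(l,p)$-drawing of $\alpha$ or correctly reports that there is none.
\end{theorem}

\begin{proof}
Let $\alpha_i$ consist of the first $i$ columns of $\alpha$. The empty matrix is an $(l,p)$-drawing of $\alpha_0$. Suppose that we have an $(l,p)$-drawing of $\alpha_{i-1}$, and append a zero column to it to get a drawing $G$ of $\alpha_i$. Replacing one column of a matrix by zero moves its row-space by a distance of at most two. Hence $d(\alpha_i,G)\le t+2$.

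Apply Lemma~\ref{compress} to $\alpha_i$ and $G$. If it finds an $(l,p)$-drawing, then we continue with the next column. If not, then $\alpha$ has no $(l,p)$-drawing, since any such drawing would restrict to one of $\alpha_i$.
\end{proof}

\end{document}
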